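\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\Sw}{\mathcal{S}}

\title[On a theorem of Moscariello and Sammartano]{A short proof of a theorem of Moscariello and Sammartano on Wilf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ and $g$ be the Frobenius number and the genus of the numerical semigroup generated by $a_1<\cdots<a_d$.
Moscariello and Sammartano proved Wilf's inequality $d(F+1-g)\geq F+1$ when $a_1$ has no prime factor below $\rho=\lceil \frac{a_1}{d}\rceil$ and exceeds a bound of order $\rho^4$.
We give a short proof based on a reflection of the Ap\'ery set and the Cauchy--Schwarz inequality.
It needs no assumption on prime factors and lowers the bound to order $\rho^2$.
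\end{abstract}

\maketitle

\section*{Introduction}

Let $1<a_1<\cdots<a_d$ be integers with greatest common divisor $1$, and let $\Sw$ be the numerical semigroup of their non-negative integer combinations.
Only finitely many positive integers lie outside $\Sw$. The largest of them is the Frobenius number $F$, and their number is the genus $g$.
Wilf's conjecture \cite{Wilf} is the inequality
\begin{equation}\label{Wilf}
d(F+1-g)\geq F+1.
\end{equation}
Put $\rho=\lceil \frac{a_1}{d}\rceil$.
The conjecture is known for $\rho\leq 3$ (cf. \cite{DobbsMatthews}, \cite{Sammartano}, \cite{Eliahou}).
For arbitrary $\rho$, Moscariello and Sammartano \cite[Theorem 1]{MS} proved it for all sufficiently large $a_1$ having no prime factor smaller than $\rho$. For $\rho\geq 3$ their explicit requirement is
\begin{equation}\label{OldBound}
a_1\geq B(\rho):=\frac{\rho(3\rho^2-\rho-4)(3\rho^2-\rho-2)}{8(\rho-2)}.
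\end{equation}
They count the elements of $\Sw$ in consecutive intervals of length $a_1$, with a case analysis for the last intervals.
Chatterjee and Narula \cite{CN} obtained a variant for $\gcd(a_1,a_2)=1$.
Chatterjee, Mandal and Mohan \cite{CMM} streamlined the method and reached a bound asymptotic to $\frac12\rho^4$ when $a_1/\gcd(a_1,a_2)\geq\rho$; their proof keeps a case analysis for the last interval.
A long recent preprint of Svoray \cite{Svoray} shows that \eqref{Wilf} has at most finitely many exceptions. This implies the qualitative statement, but the bound on the exceptions is far too large to recover \eqref{OldBound}.

We use neither the intervals nor any of these results, and prove the following.

\begin{theorem}\label{Main}
Inequality \eqref{Wilf} holds whenever $9a_1\leq 2(d-1)^2$.
In particular, for every value of $\rho$ it holds if $a_1\geq \frac12\rho(9\rho+4)$, whatever the prime factors of $a_1$.
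\end{theorem}
\noindent
This contains the theorem of \cite{MS} together with its explicit bound. Indeed, for $\rho\geq3$ both quadratic factors in \eqref{OldBound} are at least $2\rho^2$, so that
\begin{equation}\label{Comparison}
B(\rho)\geq\frac{\rho^5}{2(\rho-2)}\geq \frac{\rho^3(\rho+2)}{2}\geq\frac{\rho(9\rho+4)}{2}.
\end{equation}
For $\rho=1$ no bound is needed, since the multiples of $a_1$ alone give $F+1-g\geq (F+1)/a_1$.
A range for $a_1$ quadratic in $d$ was obtained earlier by Spirito \cite{Spirito}, for large $d$ and under the additional hypothesis $3a_2>F+1+a_1$.

The idea is to write each Ap\'ery element in terms of $a_2,\ldots,a_d$ and to show, by a reflection, that each of these $d-1$ generators contributes at most $F+1-g$ to the genus, up to rounding errors.
The reflection comes from Zhai's proof of an approximate form of \eqref{Wilf} \cite[Lemma 3]{Zhai}, where the idea is credited to R.~Liu.
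An estimate of the rounding errors by the number of generators used, close to ours, appears in \cite[Lemma 2.6]{Svoray}.
What we add is that these errors can be absorbed: an element that needs many generators has many summands, and every summand leaves some slack in the reflection argument.

Section 1 fixes the notation and Section 2 contains the proof.
Section 3, on which the proof does not depend, treats the case of equality and shortens the original method as well.

\section{Preliminaries}

The generators need not be minimal.
Let $n=F+1-g=|\Sw\cap[0,F]|$, so that \eqref{Wilf} reads $g\leq(d-1)n$.

The Ap\'ery set $\ap(\Sw)=\{\omega\in\Sw : \omega-a_1\notin\Sw\}$ has $a_1$ elements, namely the least element of $\Sw$ in each class modulo $a_1$, and its maximum is $F+a_1$.
The class of $\omega\in\ap(\Sw)$ contains $\lfloor \omega/a_1\rfloor$ positive integers outside $\Sw$ and
$\delta(\omega):=\lfloor (F+a_1-\omega)/a_1\rfloor$ elements of $\Sw\cap[0,F]$.
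This gives the standard formulas (cf. \cite{Selmer}, \cite{Eliahou})
\begin{equation}\label{Formulas}
g=\sum_{\omega\in\ap(\Sw)}\left\lfloor\frac{\omega}{a_1}\right\rfloor
\qquad\text{and}\qquad
n=\sum_{\omega\in\ap(\Sw)}\delta(\omega).
\end{equation}

Let $T=\ap(\Sw)\cap[1,F]$ and $t=|T|$. Then $\delta$ is positive exactly on the $t+1$ elements of $T\cup\{0\}$.
If $x,y\in\Sw$ and $x+y\in\ap(\Sw)$, then $x,y\in\ap(\Sw)$ by definition. If moreover $x$ and $y$ are non-zero, then both are at least $a_1$, hence both are at most $F$ and lie in $T$.
Let $D$ be the set of Ap\'ery elements which are sums of two non-zero elements of $\Sw$.
Every other non-zero Ap\'ery element is one of $a_2,\ldots,a_d$.

Finally, for each $\omega\in\ap(\Sw)$ we fix an expression
$$
\omega=\sum_{i=2}^d\lambda_i(\omega)a_i,\qquad \lambda_i(\omega)\in\mathbb{N},
$$
with as few non-zero terms as possible, and we call their number $s(\omega)$.

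\section{Proof of the main theorem}

The first lemma bounds the contribution of a single generator to the genus.

\begin{lemma}\label{Reflection}
Let $2\leq i\leq d$ and $A_i=\{\omega\in\ap(\Sw):\lambda_i(\omega)>0\}$. Then
$$
\sum_{\omega\in A_i}\left\lfloor\frac{\lambda_i(\omega)a_i}{a_1}\right\rfloor\leq n-(t+1)+|A_i|.
$$
\end{lemma}

\begin{proof}
Partition $\ap(\Sw)$ into maximal progressions $x,x+a_i,\ldots,x+la_i$, and let $\sigma$ be the permutation of $\ap(\Sw)$ that reverses each of them.
If $\omega=x+ja_i$ then $j\geq\lambda_i(\omega)$, because $\omega-ka_i$ is a summand of $\omega$, hence an Ap\'ery element, for $0\leq k\leq\lambda_i(\omega)$.
Therefore
$$
\sigma(\omega)+\lambda_i(\omega)a_i\leq \sigma(\omega)+ja_i=x+la_i\leq F+a_1,
$$
and so $\lfloor\lambda_i(\omega)a_i/a_1\rfloor\leq\delta(\sigma(\omega))$.
Now sum over $\omega\in A_i$. On the right we get the sum for $n$ in \eqref{Formulas}, with at least $t+1-|A_i|$ of its positive terms left out.
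\end{proof}

The second lemma controls the rounding errors.
It refines the count of pairs in \cite[Lemma 5]{MS} by a subset-sum argument familiar from integer programming (cf. \cite{ES}).

\begin{lemma}\label{Pairs}
We have $\sum_{\omega\in D}(2s(\omega)-1)^2\leq\frac92t^2$.
\end{lemma}

\begin{proof}
Let $\omega\in D$ and $s=s(\omega)$.
The $2^s$ subsets of the non-zero terms $\lambda_i(\omega)a_i$ have distinct sums.
Otherwise two disjoint non-empty subsets would have the same sum, and by deleting one and doubling the other we would express $\omega$ with fewer terms.
Hence $\omega=x+y$ for at least $\max(1,2^s-2)$ of the $t^2$ ordered pairs $(x,y)\in T\times T$.
It remains to note that
$$
(2s-1)^2\leq\tfrac92\max(1,2^s-2).
$$
This is checked directly for $s\leq3$, and each further increase of $s$ by one less than doubles the left side and more than doubles the right side.
\end{proof}

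\begin{proof}[Proof of Theorem \ref{Main}]
The floor of a sum of $s\geq 1$ numbers exceeds the sum of their floors by at most $s-1$. Thus every non-zero $\omega\in\ap(\Sw)$ satisfies
$$
\left\lfloor\frac{\omega}{a_1}\right\rfloor\leq\sum_{i=2}^d\left\lfloor\frac{\lambda_i(\omega)a_i}{a_1}\right\rfloor+s(\omega)-1.
$$
We add these inequalities. By \eqref{Formulas}, Lemma \ref{Reflection} and the identity $\sum_i|A_i|=\sum_\omega s(\omega)$, we obtain
$$
g\leq(d-1)(n-t-1)+\sum_{\omega\in\ap(\Sw)\setminus\{0\}}(2s(\omega)-1).
$$
In the last sum the elements outside $D$ are among $a_2,\ldots,a_d$ and have $s(\omega)=1$, so they contribute at most $d-1$.
The elements of $D$ contribute at most $t\sqrt{9|D|/2}$, by Lemma \ref{Pairs} and the Cauchy--Schwarz inequality.
Hence
\begin{equation}\label{Estimate}
(d-1)n-g\geq t\left(d-1-\sqrt{\tfrac92|D|}\right).
\end{equation}
Since $|D|<a_1$, the right side is non-negative when $9a_1\leq2(d-1)^2$.

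Finally, if $a_1\geq\frac12\rho(9\rho+4)$ then $d\geq a_1/\rho\geq\frac92\rho+2$, and so
$2(d-1)^2>2d(d-2)\geq9\rho d\geq9a_1$.
\end{proof}

\section{Two further remarks}

The proof in \cite{MS} gives strict inequality in \eqref{Wilf} for $\rho\geq3$, and \cite[Question 8]{MS} proposes a list of all cases of equality.
Estimate \eqref{Estimate} confirms this list in the range $9a_1\leq2(d-1)^2$.
There the factor in parentheses is positive, so equality in \eqref{Wilf} forces $t=0$.
Then $D$ is empty, whence $d\geq a_1$ and $\rho=1$. Moreover $n=\delta(0)=\lceil(F+1)/a_1\rceil$, so $dn=F+1$ yields $d=a_1$ and $F+1=na_1$.
The non-zero Ap\'ery elements are now $a_2,\ldots,a_d$ and lie in $[F+1,F+a_1]$. Thus $a_i=na_1+i-1$ for $i\geq2$, which is one of the two families on the list.
\medskip

If one keeps the arithmetic hypothesis, the formula for $n$ in \eqref{Formulas} also removes the case analysis from the method of \cite{MS} and \cite{CMM}.
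The two observations below are essentially \cite[Lemmas 4 and 5]{MS}, and the cut-off $\rho^2-1$ is that of \cite{CMM}.
Assume, as those papers do, that the generators are minimal and $\rho\geq3$. Suppose that \eqref{OldBound} holds and that $a_1$ has no prime factor below $\rho$.
Write $\ap(\Sw)=\{\omega_0<\omega_1<\cdots\}$, so that $\omega_1=a_2$, and let $k=\lfloor a_2/a_1\rfloor\geq1$.

First, $0,a_2,\ldots,(\rho-1)a_2$ are distinct modulo $a_1$. For $j<\rho$ this gives $\omega_j\leq ja_2\leq2jka_1$, and hence $\delta(\omega_j)\geq\delta(0)-2jk$.

Second, by \eqref{Comparison} we have $|D|=a_1-d>(\rho-2)d\geq\frac{\rho-2}{\rho}a_1\geq\frac12\rho^4$, so the sums of two of $\omega_1,\ldots,\omega_{\rho^2-2}$ do not exhaust $D$.
It follows that $\omega_{\rho^2-1}+a_2\leq F+a_1$, and hence $\delta(\omega_j)\geq k$ for $j<\rho^2$.

Together these give
$$
n\geq\sum_{j=0}^{\rho-1}\big(\delta(0)-2jk\big)+(\rho^2-\rho)k=\rho\,\delta(0)\geq\frac{\rho(F+1)}{a_1}\geq\frac{F+1}{d}.
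$$

\end{document}
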